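\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Uniqueness for parabolic Isaacs equations]
{A short proof of uniqueness for parabolic Isaacs equations
with measurable lower order terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Isaacs equations, $L_p$-viscosity solutions, comparison principle}
\subjclass[2020]{35K55, 35D40, 35B51}

\begin{abstract}
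We give a short proof of Krylov's theorem on the existence and uniqueness of $L_{d+1}$-viscosity solutions of uniformly parabolic Isaacs equations with measurable lower order terms and with leading coefficients that are H\"older continuous in $x$ with an exponent below $1/2$. The difference of a subsolution and a regular solution is penalized by a barrier whose source is infinite on an exceptional null set. A maximum off this set is excluded by a Taylor expansion, and a maximum on it by a rough doubling of variables.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $\bS$ be the space of symmetric $d\times d$ matrices with the norm $|X|=(\tr X^2)^{1/2}$. Points of $\bR^{d+1}$ are written as $z=(t,x)$, $z_0=(t_0,x_0)$, and so on. Given a real-valued function
\[
H(s,\xi,X,z),\qquad s\in\bR,\quad \xi\in\bR^d,\quad X\in\bS,\quad z\in\bR^{d+1},
\]
measurable in $z$, put $H[u]=H(u,Du,D^2u,z)$, where $Du$ and $D^2u$ are the gradient and the Hessian in $x$. The subject of this note is the equation
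\begin{equation}\label{eq}
\partial_tu+H[u]=0
\end{equation}
in $\Pi=[0,T)\times\Omega$, where $0<T<\infty$ and $\Omega\subset\bR^d$ is a bounded $C^{1,1}$ domain. Data are prescribed on the closed parabolic boundary $\partial'\Pi=\bar\Pi\setminus\Pi$. We write
\[
C_r(z_0)=[t_0,t_0+r^2)\times\{x:|x-x_0|<r\}.
\]
Solutions are understood as in \cite{CKS,Kr2}. Elements of $W^{1,2}_q$, $q\ge d+1$, are identified with their continuous versions.

\begin{definition}\label{def}
Let $q\ge d+1$. A function $u\in C(\Pi)$ is an $L_q$-viscosity subsolution of \eqref{eq} if
\[
\lim_{\rho\downarrow0}\esssup_{C_\rho(z_0)}
\big[\partial_t\phi+H(u,D\phi,D^2\phi,\cdot)\big]\ge0
\]
whenever $\bar C_r(z_0)\subset\Pi$, $\phi\in W^{1,2}_q(C_r(z_0))$, and the maximum of $u-\phi$ over $C_r(z_0)$ is attained at $z_0$. Supersolutions are defined symmetrically, and a solution is both a subsolution and a supersolution.
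\end{definition}

These requirements become weaker as $q$ increases.

Our aim is a simpler proof of the main result of Krylov \cite[Theorem 5.1]{Kr2}, which is Theorem \ref{isaacs} below. In Section \ref{s2} we state a comparison and existence theorem for general $H$ and reduce it to Lemma \ref{key}, in which one of the two functions being compared is regular. That lemma is proved in Section \ref{s3}, and Section \ref{s4} specializes the result to Isaacs equations. We use no result of \cite{Kr2}. The four facts quoted from the literature are Theorems \ref{reg}, \ref{bar}, \ref{diff}, and \ref{sums}.

\section{Comparison of $L_p$-viscosity solutions of parabolic equations}\label{s2}

Let $\delta\in(0,1]$, $K_0\in(0,\infty)$, and $p\in(d+1,\infty)$ be fixed. Denote by $\bS_\delta$ the set of $a\in\bS$ with eigenvalues in $[\delta,\delta^{-1}]$, and put
\[
\cP(\xi,X)=K_0|\xi|+\max_{a\in\bS_\delta}\tr aX,\qquad
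\cL\psi=\partial_t\psi+\cP(D\psi,D^2\psi).
\]
The operator $\cL$ is subadditive and positively homogeneous.

Fix any $\delta'\in(0,\delta]$ and let $\kappa=\kappa(d,\delta',d+3)\in(1,2)$ be the regularity exponent of \cite{Kr1}. All we need to know about it is Theorem \ref{reg}. Finally, fix $\gamma\in(0,1]$ such that
\begin{equation}\label{gamma}
\gamma(3-\kappa)\ge 2-\kappa .
\end{equation}

\begin{assumption}\label{as}
(i) For all values of the arguments and all $\sigma\ge0$,
\begin{gather}
H(s,\xi+\zeta,X+Y,z)-H(s,\xi,X,z)\le\cP(\zeta,Y),\label{ell}\\
0\le H(s,\xi,X,z)-H(s+\sigma,\xi,X,z)\le K_0\sigma.\label{mon}
\end{gather}

(ii) There is a continuous function $F(X,z)$ such that $F(0,z)=0$, $F(X+Y,z)-F(X,z)\le\cP(0,Y)$, and, for $|x-y|\le1$,
\begin{equation}\label{hol}
|F(X,t,x)-F(X,t,y)|\le K_0|x-y|^\gamma|X|+K_0 .
\end{equation}

(iii) There is a function $\bar H\in L_p(\Pi)$ such that, for all $X$ and $z$,
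\[
|H(0,0,X,z)-F(X,z)|\le\bar H(z).
\]
\end{assumption}

This assumption is in force in Sections \ref{s2} and \ref{s3}. It implies that $H$ is Lipschitz in $(s,\xi,X)$, uniformly in $z$. It is invariant under the change $H\mapsto-H(-s,-\xi,-X,z)$, which together with $u\mapsto-u$ interchanges subsolutions and supersolutions. We refer to this as symmetry.

\begin{theorem}\label{main}
{\rm(i)} Let $u,w\in C(\bar\Pi)$ be an $L_p$-viscosity subsolution and an $L_p$-viscosity supersolution of \eqref{eq}, respectively. If $u\le w$ on $\partial'\Pi$, then $u\le w$ in $\bar\Pi$.

{\rm(ii)} For every $g\in C(\partial'\Pi)$, equation \eqref{eq} has an $L_{d+1}$-viscosity solution $v\in C(\bar\Pi)$ equal to $g$ on $\partial'\Pi$.
\end{theorem}

\begin{remark}
For elliptic equations with continuous data, uniqueness with a H\"older exponent below $1/2$ is due to Trudinger \cite{Tr}. Jensen and \'Swi\k{e}ch \cite{JS} allowed measurable lower order terms in elliptic Isaacs equations. They relied on a result of \'Swi\k{e}ch \cite{Sw} that converts pointwise a.e.\ equations into viscosity ones. The idea of treating measurable terms through second order expansions at almost every point comes from these two papers, although we do not use that result.

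Several other devices below are borrowed. Correcting test functions by solutions of extremal equations is the basic technique of \cite{CCKS,CKS}. Our passage to the limit in the proof of (ii), and Case 1 in Section \ref{s3}, are versions of arguments found there. Lemma \ref{double} uses the regularity of one function as suggested in \cite[Section 5.A]{CIL}, and it uses uniform ellipticity as in Ishii and Lions \cite{IL}. Both ideas also appear in \cite{Kr2}. Barriers attached to negligible sets are an old tool of potential theory. Our contribution is the penalization \eqref{pen}, which joins these devices in one maximum point argument and requires only a finite bound from the doubling of variables.
\end{remark}

The first quoted fact is Theorem 2.1 of \cite{Kr1}, together with Remark 2.1 there. It is applied with lower order part $H-F$, ellipticity constant $\delta'$, and summability exponent $d+3$.

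\begin{theorem}\label{reg}
Let $\bar H$ be bounded and $g\in C(\partial'\Pi)$. Then \eqref{eq} has an $L_{d+3}$-viscosity solution $v\in C(\bar\Pi)$, equal to $g$ on $\partial'\Pi$, with the following property. Each point of $(0,T)\times\Omega$ has a neighborhood in which $Dv$ exists and, for some $L\ge1$,
\begin{equation}\label{grad}
|Dv(t,x)-Dv(t',x')|\le L\big(|x-x'|+|t-t'|^{1/2}\big)^{\kappa-1}.
\end{equation}
\end{theorem}

This theorem makes no claim of uniqueness, and it holds for leading coefficients that are merely continuous in $x$. It is also an input to \cite{Kr2}, where the admissible $\gamma$ is defined in terms of its exponent $\kappa$.

The second fact is the solvability of the extremal equation \cite[Theorem 1.1]{DKL}, combined with the parabolic Aleksandrov estimate \cite{Kr87}.

\begin{theorem}\label{bar}
If $d+1<q<\infty$ and $0\le f\in L_q(\Pi)$, then there is $\psi_f\in W^{1,2}_q(\Pi)\subset C(\bar\Pi)$ such that
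\[
\cL\psi_f=-f\quad\text{a.e.},\qquad 0\le\psi_f\le N_0\|f\|_{L_{d+1}(\Pi)},
\]
where $N_0$ depends only on $d$, $\delta$, $K_0$, and $\Pi$.
\end{theorem}

The following lemma is the main step. Its proof occupies Section \ref{s3}.

\begin{lemma}\label{key}
Let $\bar H$ be bounded, and let $v$ have the properties listed in Theorem \ref{reg}. Let $d+1<q<\infty$ and $0\le e\in L_q(\Pi)$. If $u\in C(\bar\Pi)$ is an $L_q$-viscosity subsolution of
\begin{equation}\label{eqe}
\partial_tu+H[u]+e=0
\end{equation}
and $u\le v$ on $\partial'\Pi$, then $u\le v+N_0\|e\|_{L_{d+1}(\Pi)}$ in $\bar\Pi$.
\end{lemma}

By symmetry, a supersolution of $\partial_tu+H[u]-e=0$ with $u\ge v$ on $\partial'\Pi$ satisfies $u\ge v-N_0\|e\|_{L_{d+1}(\Pi)}$.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
Write $s^\pm=\max(\pm s,0)$. For $n=1,2,\dots$, truncate $H$ by setting
\[
H_n=\max\Big(F-K_0(s^++|\xi|)-n,\ \min\big(H,\,F+K_0(s^-+|\xi|)+n\big)\Big).
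\]
Maxima and minima preserve \eqref{ell} and \eqref{mon}, so $H_n$ satisfies Assumption \ref{as} with $n$ in place of $\bar H$. Moreover, with $e_n=(\bar H-n)^+$,
\begin{equation}\label{trunc}
|H-H_n|\le e_n,\qquad |H_m-H_n|\le\min(e_n,m)\quad\text{for } m>n,
\end{equation}
and $\varepsilon_n:=N_0\|e_n\|_{L_{d+1}(\Pi)}\to0$. Given $g$, let $v_n$ be a solution from Theorem \ref{reg} for the operator $H_n$.

(i) Take $g=u$ on $\partial'\Pi$. Lemma \ref{key} and its symmetric version, applied to $H_n$ with $e=e_n$ and $q=p$, give
\[
u\le v_n+\varepsilon_n\le w+2\varepsilon_n .
\]
Let $n\to\infty$.

(ii) The same lemma with $e=\min(e_n,m)$ and $q=d+3$ gives $|v_m-v_n|\le\varepsilon_n$ for $m>n$. Hence $v_n$ converges uniformly to some $v\in C(\bar\Pi)$, and $v=g$ on $\partial'\Pi$. By symmetry, it is enough to show that $v$ is an $L_{d+1}$-viscosity subsolution.

If it is not, there are $\varepsilon>0$, a cylinder $C=C_r(z_0)$ with $\bar C\subset\Pi$, and $\phi\in W^{1,2}_{d+1}(C)$ such that $z_0$ maximizes $v-\phi$ over $\bar C$ and
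\[
\partial_t\phi+H(v,D\phi,D^2\phi,\cdot)\le-\varepsilon\quad\text{a.e. in }C .
\]
Adding a small multiple of $t-t_0+|x-x_0|^2$ to $\phi$ and halving $\varepsilon$, we make the maximum strict. Choose $\phi_n\in C^\infty(\bar C)$ converging to $\phi$ in $W^{1,2}_{d+1}(C)$, and hence uniformly. Put
\[
f_n=\big(\partial_t\phi_n+H_n(v_n,D\phi_n,D^2\phi_n,\cdot)+\varepsilon\big)^+\quad\text{in }C,
\]
and $f_n=0$ elsewhere. Each $f_n$ is bounded, and $f_n\to0$ in $L_{d+1}(\Pi)$ by \eqref{trunc} and the Lipschitz continuity of $H$. Thus $\chi_n=\phi_n+\psi_{f_n}$ belongs to $W^{1,2}_{d+3}(C)$ and converges to $\phi$ uniformly. By \eqref{ell},
\[
\partial_t\chi_n+H_n(v_n,D\chi_n,D^2\chi_n,\cdot)\le-\varepsilon\quad\text{a.e. in }C .
\]
For large $n$, the maximum of $v_n-\chi_n$ over $\bar C$ is attained near $z_0$, hence at a point of $C$. This contradicts Definition \ref{def} for $v_n$. \qed

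\section{Proof of Lemma \ref{key}}\label{s3}

Throughout this section $\bar H$ is bounded, and $u$, $v$, $e$, $q$ are as in Lemma \ref{key}. Put $\Pi^\circ=(0,T)\times\Omega$ and $\bar q=\max(q,d+3)$.

The superjet $J^+w(z_0)$ of a continuous function $w$ consists of the triples $(\tau,\xi,X)\in\bR\times\bR^d\times\bS$ for which
\begin{multline*}
w(z)\le w(z_0)+\tau(t-t_0)+\langle\xi,x-x_0\rangle
+\tfrac12\langle X(x-x_0),x-x_0\rangle\\
+o\big(|t-t_0|+|x-x_0|^2\big)
\end{multline*}
as $z\to z_0$. The subjet is $J^-w(z_0)=-J^+(-w)(z_0)$. Limits of elements of $J^\pm w(z_n)$ with $z_n\to z_0$ form the set $\bar J^\pm w(z_0)$. We call $w$ twice differentiable at $z_0$ if $J^+w(z_0)\cap J^-w(z_0)\ne\emptyset$.

The two remaining quoted facts are classical.

\begin{theorem}\label{diff}
Functions in $W^{1,2}_{\bar q}(\Pi)$ and $L_{d+3}$-viscosity solutions of \eqref{eq} are twice differentiable at almost every point of $\Pi^\circ$.
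\end{theorem}

See \cite{CFKS} for the first assertion and \cite{CKS} for the second. The second needs no regularity of $H$ in $z$. For our $v$, whose gradient is locally bounded, it also follows from Wang's $W^{2,\varepsilon}$ estimate (\cite{Wa}, see also \cite[Proposition 3.1]{Da}) and the parabolic Stepanov theorem \cite{KW}.

The next statement is the theorem of sums \cite[Theorem 8.3]{CIL} for a quadratic penalty, with time reversed.

\begin{theorem}\label{sums}
Let $w_1,w_2$ be continuous, $K>0$, and $\xi_0\in\bR^d$. Let
\[
w_1(t,x)-w_2(t,y)-\langle\xi_0,x-y\rangle-\tfrac K2|x-y|^2
\]
have a local maximum at $(\hat t,\hat x,\hat y)$. Suppose that, as long as $(\xi,X)$ stays bounded, $\tau$ is bounded below for $(\tau,\xi,X)\in J^+w_1$ near $(\hat t,\hat x)$, and bounded above for $(\tau,\xi,X)\in J^-w_2$ near $(\hat t,\hat y)$. Then, for $\xi=\xi_0+K(\hat x-\hat y)$, there are $\tau\in\bR$ and $X,Y\in\bS$ such that
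\[
(\tau,\xi,X)\in\bar J^+w_1(\hat t,\hat x),\qquad
(\tau,\xi,Y)\in\bar J^-w_2(\hat t,\hat y),
\]
\begin{equation}\label{matrix}
Y\le3KI,\qquad
\langle X\eta,\eta\rangle\le\langle Y\zeta,\zeta\rangle+3K|\eta-\zeta|^2
\quad\text{for all }\eta,\zeta\in\bR^d .
\end{equation}
\end{theorem}

We prove three lemmas. The first expresses the effect of a barrier in terms of jets.

\begin{lemma}\label{jets}
Let $z_0\in\Pi^\circ$, and let $k$ be a $[0,\infty]$-valued function near $z_0$.

{\rm(i)} Suppose that, near $z_0$, $\psi\in W^{1,2}_q$ and $\cL\psi\le-e-k$ a.e. Then every $(\tau,\xi,X)\in J^+(u-\psi)(z_0)$ satisfies
\[
\limsup_{z\to z_0}\big[\tau+H(u(z_0),\xi,X,z)-k(z)\big]\ge0 .
\]

{\rm(ii)} Suppose that, near $z_0$, $\psi\in W^{1,2}_{d+3}$ and $\cL\psi\le-k$ a.e. Then every $(\tau,\xi,X)\in J^-(v+\psi)(z_0)$ satisfies
\[
\liminf_{z\to z_0}\big[\tau+H(v(z_0),\xi,X,z)+k(z)\big]\le0 .
\]
\end{lemma}

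\begin{proof}
For $\sigma>0$, put
\[
\phi=(\tau+\sigma)(t-t_0)+\langle\xi,x-x_0\rangle
+\tfrac12\langle X(x-x_0),x-x_0\rangle+\sigma|x-x_0|^2 .
\]
In case (i), $z_0$ maximizes $u-(\phi+\psi)$ over $C_r(z_0)$ for small $r$. By \eqref{ell} and the Lipschitz continuity of $H$, a.e.\ near $z_0$,
\begin{multline*}
\partial_t(\phi+\psi)+H\big(u,D(\phi+\psi),D^2(\phi+\psi),\cdot\big)+e\\
\le\partial_t\phi+H(u,D\phi,D^2\phi,\cdot)-k
\le\tau+H(u(z_0),\xi,X,\cdot)-k+N\sigma,
\end{multline*}
where $N=N(d,\delta)$. Apply Definition \ref{def} to \eqref{eqe} and let $\sigma\downarrow0$. Assertion (ii) follows by symmetry.
\end{proof}

The second lemma is a form of Lusin's theorem. It is the only place where the measurable dependence on $z$ has to be dealt with.

\begin{lemma}\label{lusin}
There is a $[0,\infty]$-valued $f\in L_{\bar q}(\Pi)$ such that, if $z_0\in\Pi^\circ$ and $f(z_0)<\infty$, then for all $(s,\xi,X)$ and all $\varepsilon>0$
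\[
\limsup_{z\to z_0}\Big(|H(s,\xi,X,z)-H(s,\xi,X,z_0)|-\varepsilon f(z)\Big)\le0 .
\]
\end{lemma}

\begin{proof}
By Lipschitz continuity, it suffices to treat a dense sequence $(s_j,\xi_j,X_j)$, $j\ge1$. The functions $\theta_j=H(s_j,\xi_j,X_j,\cdot)$ are bounded and measurable. Choose continuous $\theta_{jm}$ with $\|\theta_j-\theta_{jm}\|_{L_{\bar q}(\Pi)}\le2^{-j-m}$, and put
\[
f=\sum_{j,m\ge1}m\,|\theta_j-\theta_{jm}|\in L_{\bar q}(\Pi).
\]
Then $|\theta_j-\theta_{jm}|\le f/m$ everywhere. So, for $m\ge1/\varepsilon$,
\[
|\theta_j(z)-\theta_j(z_0)|-\varepsilon f(z)\le|\theta_{jm}(z)-\theta_{jm}(z_0)|+f(z_0)/m .
\]
Let $z\to z_0$ and then $m\to\infty$.
\end{proof}

The third lemma involves only the principal part $F$. The size of the constant in its conclusion is irrelevant.

\begin{lemma}\label{double}
Let $w$ be continuous near $z_0\in\Pi^\circ$, and let $w-v$ have a local maximum at $z_0$. There is a constant $N_1<\infty$ with the following property. If $\Lambda_1,\Lambda_2$ are constants such that, for all $z$ in some neighborhood of $z_0$,
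\begin{equation}\label{rough}
\begin{aligned}
\tau+F(X,z)+K_0|\xi|&\ge\Lambda_1&&\text{for }(\tau,\xi,X)\in J^+w(z),\\
\tau+F(X,z)-K_0|\xi|&\le\Lambda_2&&\text{for }(\tau,\xi,X)\in J^-v(z),
\end{aligned}
\end{equation}
then $\Lambda_1-\Lambda_2\le N_1$.
\end{lemma}

\begin{proof}
After a translation and the addition of a constant to $w$, we have $z_0=0$ and $w(0)=v(0)$. Take $L$ from \eqref{grad} and put
\[
\xi_0=Dv(0),\qquad \lambda=2Lr^{\kappa-1},\qquad K=\lambda^2/r^2,
\qquad Q=\{|t|\le r^2,\ |x|\le r\}.
\]
Choose $r>0$ so small that $w\le v$, \eqref{grad}, and \eqref{rough} hold in $Q$, and that $8r\le\lambda\le1$. The latter is possible because $1<\kappa<2$. Then $|Dv-\xi_0|\le\lambda$ in $Q$.

For $(t,x),(t,y)\in Q$, consider
\[
\Phi=w(t,x)-v(t,y)-\langle\xi_0,x-y\rangle-\tfrac K2|x-y|^2-|x|^2-t^2/r^2 .
\]
Let $(\hat t,\hat x,\hat y)$ be a maximum point of $\Phi$, and put $\rho=|\hat x-\hat y|$. Since $\Phi(0,0,0)=0$, $w\le v$, and $|Dv-\xi_0|\le\lambda$,
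\[
0\le\Phi(\hat t,\hat x,\hat y)\le\lambda\rho-\tfrac K2\rho^2-|\hat x|^2-\hat t^{\,2}/r^2 .
\]
Therefore
\[
\rho\le\frac{2\lambda}K=\frac{2r^2}\lambda\le\frac r4,\qquad
|\hat x|^2+\frac{\hat t^{\,2}}{r^2}\le\frac{\lambda^2}{2K}=\frac{r^2}2 .
\]
In particular, $(\hat t,\hat x)$ and $(\hat t,\hat y)$ are interior points of $Q$. Also, by \eqref{gamma},
\begin{equation}\label{scale}
K\rho^{2\gamma}\le\frac{\lambda^2}{r^2}\Big(\frac{2r^2}{\lambda}\Big)^{2\gamma}
=4L^{2-2\gamma}r^{2[\gamma(3-\kappa)-(2-\kappa)]}\le4L^2 .
\end{equation}

Apply Theorem \ref{sums} to $w_1=w-|x|^2-t^2/r^2$ and $w_2=v$. Its hypothesis on $\tau$ follows from \eqref{rough}. We obtain
\[
(\tau+2\hat t/r^2,\ \xi+2\hat x,\ X+2I)\in\bar J^+w(\hat t,\hat x),\qquad
(\tau,\xi,Y)\in\bar J^-v(\hat t,\hat y),
\]
where $|\xi|\le|\xi_0|+K\rho\le|\xi_0|+2$. Since $F$ is continuous, \eqref{rough} extends to these triples. Subtracting the two inequalities gives
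\begin{equation}\label{sub}
\Lambda_1-\Lambda_2\le2+K_0(2|\xi_0|+5)+F(X+2I,\hat t,\hat x)-F(Y,\hat t,\hat y).
\end{equation}

Now take $\zeta=\eta-\mu$ in \eqref{matrix}, where $\mu=Y\eta/(6K)$. Then
\[
\langle X\eta,\eta\rangle\le\langle Y\eta,\eta\rangle-12K|\mu|^2
+\langle Y\mu,\mu\rangle+3K|\mu|^2
\le\langle Y\eta,\eta\rangle-6K|\mu|^2 ,
\]
that is, $X\le Y-Y^2/(6K)$. By Assumption \ref{as}(ii),
\begin{align*}
F(X+2I,\hat t,\hat x)-F(Y,\hat t,\hat y)
&\le\frac{2d}\delta-\frac{\delta}{6K}|Y|^2+K_0\rho^\gamma|Y|+K_0\\
&\le\frac{2d}\delta+\frac{3K_0^2}{2\delta}K\rho^{2\gamma}+K_0 .
\end{align*}
With \eqref{scale} and \eqref{sub}, this bounds $\Lambda_1-\Lambda_2$ by a constant depending only on $d$, $\delta$, $K_0$, $L$, and $|\xi_0|$.
\end{proof}

\noindent{\bf Proof of Lemma \ref{key}.}
Take $f$ from Lemma \ref{lusin}. By Theorem \ref{diff}, there is a null set $Z\subset\Pi^\circ$ such that, at every point of $\Pi^\circ\setminus Z$, $f$ is finite and both $v$ and $\psi_f$ are twice differentiable. Choose open sets $O_j\supset Z$ of measure at most $2^{-j}$, and let $h$ be the sum of their indicator functions. Then $h\in L_{\bar q}(\Pi)$, and
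\begin{equation}\label{blow}
\lim_{z\to z_0}h(z)=\infty\quad\text{for every }z_0\in Z .
\end{equation}
For $\varepsilon>0$ and $t>0$, define
\begin{equation}\label{pen}
\psi=\psi_e+\varepsilon(\psi_f+\psi_h+1/t),\qquad W=(u-\psi)-(v+\varepsilon\psi_f).
\end{equation}
By subadditivity, $\cL\psi\le-e-\varepsilon(f+h+t^{-2})$ a.e.

It suffices to show that $W\le0$. Indeed, letting $\varepsilon\downarrow0$ then gives $u\le v+\psi_e$, and $\psi_e\le N_0\|e\|_{L_{d+1}(\Pi)}$.

Suppose that $W$ is positive somewhere. We have $W\le0$ on $\partial'\Pi\cap\{t>0\}$, and $W\to-\infty$ uniformly as $t\downarrow0$. So $W$ attains a positive maximum at some $z_0\in\Pi^\circ$. In particular, $u(z_0)>v(z_0)$.

\smallskip
{\em Case 1: $z_0\notin Z$.} Some triple $(\tau,\xi,X)$ is both a superjet and a subjet of $v+\varepsilon\psi_f$ at $z_0$. As $z_0$ maximizes $W$, this triple also lies in $J^+(u-\psi)(z_0)$. Apply Lemma \ref{jets}(i) with $k=\varepsilon(f+t^{-2})$, and Lemma \ref{jets}(ii) with the barrier $\varepsilon\psi_f$ and $k=\varepsilon f$. In view of Lemma \ref{lusin}, they give
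\[
\tau+H(u(z_0),\xi,X,z_0)\ge\varepsilon t_0^{-2}>0\ge\tau+H(v(z_0),\xi,X,z_0).
\]
This is impossible, because $u(z_0)>v(z_0)$ and $H$ is nonincreasing in $s$.

\smallskip
{\em Case 2: $z_0\in Z$.} Put $w=u-(\psi+\varepsilon\psi_f)$, so that $w-v=W$ has a maximum at $z_0$. By Assumption \ref{as}, there is a constant $M$ such that
\[
|H(s,\xi,X,z)-F(X,z)|\le K_0|\xi|+M\qquad\text{for }|s|\le\sup_\Pi(|u|+|v|).
\]
Let $\Lambda>0$ be arbitrary. By \eqref{blow}, $\cL(\psi+\varepsilon\psi_f)\le-e-\Lambda$ a.e.\ in an open neighborhood of $z_0$. At each point of this neighborhood, apply Lemma \ref{jets}(i) with the barrier $\psi+\varepsilon\psi_f$ and $k=\Lambda$, and Lemma \ref{jets}(ii) with the zero barrier and $k=0$. Since $F$ is continuous, we obtain \eqref{rough} with $\Lambda_1=\Lambda-M$ and $\Lambda_2=M$. Lemma \ref{double} now gives $\Lambda\le N_1+2M$. This is false for large $\Lambda$.

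\smallskip
Both cases are impossible, so $W\le0$. \qed

\section{Uniqueness for parabolic Isaacs equations}\label{s4}

Keep $\delta$, $K_0$, $p>d+1$, and $\kappa$ as in Section \ref{s2}, and put
\[
\gamma=\frac{7-3\kappa}{12-4\kappa}.
\]
The exponent in \cite{Kr2} is this one, for a particular choice $\delta'=\bar\delta(d,\delta)\in(0,\delta)$.

Let $A$ and $B$ be countable sets. For $\alpha\in A$ and $\beta\in B$, let $a^{\alpha\beta}(z)\in\bS_\delta$ and $b^{\alpha\beta}(s,\xi,z)\in\bR$ be measurable functions, and define
\begin{equation}\label{isH}
H(s,\xi,X,z)=\sup_{\alpha\in A}\,\inf_{\beta\in B}
\big[\tr a^{\alpha\beta}(z)X+b^{\alpha\beta}(s,\xi,z)\big].
\end{equation}

\begin{assumption}\label{asI}
(i) The family $\{a^{\alpha\beta}\}$ is uniformly equicontinuous on $\bR^{d+1}$, and
\[
|a^{\alpha\beta}(t,x)-a^{\alpha\beta}(t,y)|\le K_0|x-y|^\gamma .
\]

(ii) Each $b^{\alpha\beta}$ is nonincreasing in $s$ and is $K_0$-Lipschitz in $(s,\xi)$.

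(iii) For a real-valued $\bar H\in L_p(\bR^{d+1})$ and all $\alpha$, $\beta$, $z$, we have $|b^{\alpha\beta}(0,0,z)|\le\bar H(z)$.
\end{assumption}

\begin{theorem}\label{isaacs}
Let $H$ be given by \eqref{isH}, and let Assumption \ref{asI} hold. Then, for every $g\in C(\partial'\Pi)$, equation \eqref{eq} has exactly one $L_{d+1}$-viscosity solution $u\in C(\bar\Pi)$ with $u=g$ on $\partial'\Pi$.
\end{theorem}

\begin{remark}
For $p>d+2$ this is Theorem 5.1 of \cite{Kr2}. The proof there approximates \eqref{eq} from both sides by cut-off equations with Sobolev solutions, and estimates the distance between the two approximations when $H$ is continuous. It then constructs maximal and minimal $L_{d+1}$-viscosity solutions, proves their stability, and mollifies the lower order terms. None of these steps is needed here. Cut-off equations remain only inside the published proof of Theorem \ref{reg}. Interior estimates of the same kind are obtained by viscosity methods in \cite{Wa,CKS}.
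\end{remark}

\begin{remark}
Theorem \ref{main} also gives the uniqueness of $C$-viscosity solutions for the continuous operators of \cite[Theorem 2.1]{Kr2}. After the unknown is multiplied by $e^{ct}$ with a large $c$, such an operator satisfies Assumption \ref{as} with $F(X,z)=H(0,0,X,z)-H(0,0,0,z)$, a bounded $\bar H$, and a larger $K_0$. For continuous $H$, the notions of $C$-viscosity and $L_p$-viscosity solution agree \cite{CKS}.
\end{remark}

\noindent{\bf Proof of Theorem \ref{isaacs}.}
Condition \eqref{gamma} holds because
\[
\gamma(3-\kappa)-(2-\kappa)=(\kappa-1)/4>0 .
\]
Each expression in the brackets in \eqref{isH} satisfies \eqref{ell} and \eqref{mon}, and hence so does $H$. By Assumption \ref{asI}(i), the function
\[
F(X,z)=\sup_{\alpha\in A}\,\inf_{\beta\in B}\tr a^{\alpha\beta}(z)X
\]
satisfies Assumption \ref{as}(ii). By Assumption \ref{asI}(iii), we have $|H(0,0,X,z)-F(X,z)|\le\bar H(z)$. Thus Theorem \ref{main} applies. Its part (ii) gives existence. Its part (i) gives uniqueness, since $L_{d+1}$-viscosity solutions are $L_p$-viscosity solutions. \qed

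\end{document}
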